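\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}

\title{Spectral uniqueness of irreducible symmetric spaces of non-group type}
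\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every irreducible symmetric space of compact type and of non-group type, simply connected or not, is determined by its Laplace spectrum among all homogeneous metrics on its underlying manifold. The proof includes a classification of these metrics. The expected list turns out to be complete with one exception: the Grassmannian of oriented $3$-planes in $\mathbb R^8$ is diffeomorphic to $S^7\times G_2/\operatorname{SO}(4)$.

We also show that two homogeneous metrics on $\operatorname{SU}(2n)/\operatorname{Sp}(n)$ are isospectral only if they are isometric, and that spectral uniqueness fails for some reducible symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are \emph{isospectral} if their Laplace--Beltrami operators have the same eigenvalues with the same multiplicities. Isospectral manifolds need not be isometric, even when both are homogeneous. One nevertheless expects the spectrum to recognize symmetric spaces. Lauret and Rodr\'iguez asked the following in \cite{LR1}, and restated it for irreducible spaces in \cite{LR2}.

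\begin{question}\label{question}
Let $(M,g_0)$ be a symmetric space of compact type. Is every homogeneous metric on $M$ that is isospectral to $g_0$ isometric to $g_0$?
\end{question}

In rank one the answer is affirmative, by Bettiol, Lauret and Piccione \cite[Thm.~C]{BLP}. For spaces of \emph{group type}, that is, compact simple Lie groups, a bi-invariant metric is spectrally isolated among left-invariant metrics \cite{GSS}. It is spectrally unique among them on $\Sp(n)$ \cite{La}.

For irreducible spaces of non-group type and higher rank, the homogeneous metrics were not known in general. Onishchik found that a proper connected subgroup of the isometry group of a simply connected space of this kind is transitive only in four cases (see \cite{On94,Ke}):
\begin{equation}\label{eq:four}
\begin{aligned}
\frac{\SO(2n+2)}{\Ut(n+1)}&=\frac{\SO(2n+1)}{\Ut(n)}\ \ (n\geq3),&\quad \Gr_2(\R^7)&=\frac{G_2}{\Ut(2)},\\
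\frac{\SU(2n+2)}{\Sp(n+1)}&=\frac{\SU(2n+1)}{\Sp(n)}\ \ (n\geq2),& \Gr_3(\R^8)&=\frac{\Spin(7)}{\SO(4)}.
\end{aligned}
\end{equation}
Here $\Gr_p(\R^m)$ is the Grassmannian of oriented $p$-planes. The best result so far concerns these presentations $G/H$.

\begin{theorem}[Lauret and Rodr\'iguez \cite{LR1,LR2}]\label{thm:LR}
On each space in \eqref{eq:four}, a $G$-invariant metric isospectral to a symmetric metric is isometric to it. On $\SO(2n+1)/\Ut(n)$, any two isospectral $G$-invariant metrics are isometric.
\end{theorem}

This leaves open whether there are other homogeneous metrics, on these or on other symmetric spaces. It also does not cover spaces that are not simply connected. Our main result removes both restrictions.

\begin{theorem}\label{thm:main}
Let $(M,g_0)$ be an irreducible symmetric space of compact type and of non-group type, not necessarily simply connected. Every homogeneous metric on $M$ that is isospectral to $g_0$ is isometric to $g_0$.
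\end{theorem}

The first ingredient is a classification. We call a presentation $M=G/H$ \emph{minimal} if $G$ is compact and simply connected and no proper connected normal subgroup of $G$ is transitive. Every homogeneous metric on a closed simply connected manifold is invariant for some minimal presentation.

\begin{theorem}\label{thm:class}
Let $M$ be a simply connected irreducible symmetric space of compact type, of non-group type and of rank at least $2$. Up to isomorphism and coverings of the groups, a minimal presentation of the manifold $M$ is one of the following:
\begin{enumerate}
\item the symmetric presentation $\bar G/\bar K$;
\item a presentation on the right-hand side of an identity in \eqref{eq:four};
\item for $M=\Gr_3(\R^8)$, the product of $G_2/\SO(4)$ with a presentation of $S^7$.
\end{enumerate}
\end{theorem}

Parts of this theorem are known. Onishchik treated most complex, quaternionic and even-dimensional real Grassmannians (see \cite{On70}). Further cases were studied by Tsukada \cite{Ts} and, for positive Euler characteristic, by Shchetinin \cite{Sh}; see also \cite[Rem.~1.3]{Ke}. We use Onishchik's method of comparing degrees of invariants, and we give a proof covering all cases.

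It was expected in \cite{LR1,LR2} that only (1) and (2) occur. This is not so.

\begin{theorem}\label{thm:diffeo}
The manifolds $\Gr_3(\R^8)$ and $S^7\times G_2/\SO(4)$ are diffeomorphic.
\end{theorem}

The second ingredient is spectral. For the two infinite families in \eqref{eq:four} we study the distribution of the eigenvalues modulo large primes, by means of Gauss sums. This treats all quotients at once. It also lets us compare two arbitrary metrics on $\SU(2n)/\Sp(n)$, where \cite{LR1} needs one of them to be symmetric.

\begin{theorem}\label{thm:disparity}
Two homogeneous metrics on $\SU(2n)/\Sp(n)$, or on $\SO(2n)/\Ut(n)$, are isospectral if and only if they are isometric.
\end{theorem}

Example~\ref{ex:reducible} shows that Question~\ref{question} has a negative answer for some reducible spaces. Among irreducible spaces only the group type remains, and we do not settle it.

Section~\ref{sec:prelim} contains topological preliminaries. Theorem~\ref{thm:class} is proved in Sections~\ref{sec:equal} and~\ref{sec:unequal}, and Theorem~\ref{thm:diffeo} in Section~\ref{sec:diffeo}. Sections~\ref{sec:structures} and~\ref{sec:grass} study the spectra of the non-symmetric metrics, and Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:main}.

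\section{Homotopy invariants of homogeneous spaces}\label{sec:prelim}

Cohomology has rational coefficients unless stated otherwise. For standard facts on the topology of homogeneous and symmetric spaces we refer to \cite{MT,On94,Ta}.

\subsection{Degrees}
Let $L$ be a compact connected Lie group whose basic invariant polynomials have degrees $d_1,\dots,d_r$. Put $P_L=\sum_i z^{d_i}$ and $h(L)=\max_i d_i$. With $\beta_k=z^2+z^4+\dots+z^{2k}$, we have
\[
P_{A_{n-1}}=z^2+z^3+\dots+z^n,\qquad P_{B_n}=P_{C_n}=\beta_n,\qquad P_{D_n}=\beta_{n-1}+z^n.
\]
The degrees of the exceptional groups are
\begin{gather*}
G_2:2,6;\qquad F_4:2,6,8,12;\qquad E_6:2,5,6,8,9,12;\\
E_7:2,6,8,10,12,14,18;\qquad E_8:2,8,12,14,18,20,24,30.
\end{gather*}

Let $M=G/H$ with $G$ and $M$ simply connected. Then $H$ is connected, $\pi_2(M)=\pi_1(H)$, and $\pi_3(M)$ is the cokernel of $\pi_3(H)\to\pi_3(G)$. The polynomial
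\[
P_M:=P_G-P_H=\sum_d\big(\rk\pi_{2d-1}(M)-\rk\pi_{2d}(M)\big)z^d
\]
depends only on the homotopy type of $M$. Its value at $1$ is the corank $\rk G-\rk H$. Its coefficient of $z^2$ is the number of simple factors of $G$ minus that of $H$. The presentation is minimal exactly when $H$ projects onto no simple factor of $G$.

\subsection{Three lemmas}
The first lemma is a form of the arithmetic condition of Friedlander and Halperin \cite{FH}.

\begin{lemma}\label{lem:dom}
Let $H\subset G$ be compact and connected, and let $q,x\geq1$. Then $H$ has at most as many degrees that are $\geq x$ and divisible by $q$ as $G$ has.
\end{lemma}

\begin{proof}
The ring $\C[\fh]^H$ is finite over $\C[\fg]^G$. Set to zero its generators whose degree is $<x$ or not divisible by $q$. The remaining polynomial ring is finite over the subring generated by those basic invariants of $G$ whose degree is $\geq x$ and divisible by $q$. Now compare Krull dimensions.
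\end{proof}

The next lemma is due to Onishchik \cite{On94}. It follows by comparing the smallest representations of the simple groups with a given Coxeter number.

\begin{lemma}\label{lem:cox}
Let $G$ be simple and simply connected, and let $H\subsetneq G$ be connected. Then $h(H)<h(G)$, unless $(G,H)$ is one of
\[
(\SU(2n),\Sp(n)),\quad(\Spin(2n),\Spin(2n-1)),\quad(\Spin(7),G_2),\quad(\Spin(8),G_2),\quad(E_6,F_4).
\]
In these cases $H$ is simple and simply connected, has smaller rank than $G$, and has finite centralizer.
\end{lemma}

\begin{lemma}\label{lem:height}
Let $\fh=\so(p)\oplus\so(q)\subset\so(m)$ be embedded by diagonal blocks, with $p,q\geq3$ and $p,q\neq4$. Let $r,s$ be the ranks of the two blocks. Then $y^{rs+1}=0$ for all $y\in H^4(\Spin(m)/H)$.
\end{lemma}

\begin{proof}
The blocks define vector bundles $E,F$ with stably trivial sum, and $p_1(E)$ spans $H^4$. The relation $p(E)p(F)=1$ between total Pontryagin classes is the defining relation of $H^*(\Gr_r(\C^{r+s}))$. In that ring $c_1^{rs+1}=0$.
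\end{proof}

\section{Transitive actions in equal rank}\label{sec:equal}

In this section a \emph{pair} consists of a simple simply connected group and a proper connected subgroup of maximal rank.

\subsection{Reduction to simple groups}

\begin{lemma}\label{lem:simple}
Let $(\bar G,\bar K)$ be a pair, and let $G/H$ be a minimal presentation of corank zero with $H^*(G/H)\simeq H^*(\bar G/\bar K)$. Then $G$ is simple and $h(G)=h(\bar G)$.
\end{lemma}

\begin{proof}
We have $G/H=\prod_iG_i/H_i$ for certain pairs $(G_i,H_i)$. In corank zero, $P$ is determined by the Poincar\'e polynomial. The leading term of $P_{G_i/H_i}$ is $z^{h(G_i)}$ by Lemma~\ref{lem:cox}. Hence one factor, say $G_1$, has $h(G_1)=h:=h(\bar G)$, and the others have $h(G_i)<h$.

The algebra $R=H^*(G/H;\C)$ is generated in degrees $<2h$. Let $R'$ be the algebra with the same generators and only the relations of degree $<2h$. It does not depend on the choice of generators. For $i>1$, all relations of $H^*(G_i/H_i;\C)$ have degree $<2h$, so this algebra is a tensor factor of $R'$. It therefore suffices to show that $R'$ has no nilpotents.

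Let $f_1,\dots,f_r$ be the basic invariants of $\bar G$ on a complex Cartan subalgebra $\mathfrak t$, with $\deg f_r=h$. By Borel's description of $H^*(\bar G/\bar K)$, the algebra $R'$ is a subring of $\C[\mathfrak t]/(f_1,\dots,f_{r-1})$. The zero set of this ideal is the Weyl orbit of the line on which a Coxeter element acts by $e^{2\pi i/h}$. The nonzero points of this line are regular \cite{Ko}, so the $df_i$ are independent there. A generically reduced complete intersection is reduced.
\end{proof}

\subsection{Subgroups of maximal rank}

\begin{lemma}\label{lem:lists}
Let $(G,H)$ be a pair.
\begin{enumerate}
\item If $\pi_1(H)=0$, then $(G,H)$ is $(B_n,D_n)$, $(G_2,A_2)$, $(F_4,B_4)$, $(F_4,D_4)$ or $(C_n,C_{n_1}\cdots C_{n_k})$.
\item If $\pi_1(H)=\Z_2$ and $G$ is exceptional, then $H$ is symmetric, or $G=F_4$ and $\dim H\leq18$.
\item If $\pi_1(H)=\Z_2$ and $G$ is classical, then $(G,H)$ is one of
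\[
\begin{array}{llll}
\mathrm{(I)}&(B_n,D_rB_s),&r+s=n,\ r\geq2,\ s\geq1,&\dim G/H=4rs+2r,\\
\mathrm{(II)}&(B_n,D_rD_s),&r+s=n,\ r,s\geq2,&\dim G/H=4rs+2n,\\
\mathrm{(III)}&(D_{n+1},D_rD_s),&r+s=n+1,\ r,s\geq2,&\dim G/H=4rs.
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_1(H)$ is the quotient of the coroot lattice of $G$ by that of $H$. By Borel--de Siebenthal, a semisimple $\fh$ is reached by repeatedly deleting a node of prime mark from an extended Dynkin diagram. Each step multiplies $|\pi_1|$ by the comark of the node. The comark is $1$ for the steps $(B_n,D_n)$, $(C_n,C_aC_b)$, $(G_2,A_2)$ and $(F_4,B_4)$. It is $2$ for the other symmetric steps, and at least $3$ otherwise. The lists follow.
\end{proof}

\begin{lemma}\label{lem:types}
Let $(G,H)$ and $(G',H')$ be pairs with the same polynomial $P$ and with $G\not\simeq G'$. If $G$ is of type $A$, then $G/H$ is a complex projective space. Moreover, $G$ is not $F_4$, $E_6$, $E_7$ or $E_8$.
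\end{lemma}

\begin{proof}
Put $h=h(G)=h(G')$. If $G=\SU(h)$, then $h\geq4$ and $h-1$ is not a degree of $G'$. So it is a degree of $H$, and $H=\Ut(h-1)$.

Let $G$ be $F_4$, $E_6$, $E_7$ or $E_8$. If $G'$ is exceptional, then $\{G,G'\}=\{F_4,E_6\}$. This is impossible, because $9$ is a degree of $E_6$ but not of $F_4$, nor of any proper subgroup of maximal rank of $E_6$.

If $G'$ is of type $A$, then $P=z^h-z$. If $G'$ is $B_n$, $C_n$ or $D_{n+1}$, with $h=2n\geq12$, then $h-2$ is a degree of $G'$ and not of $G$. So $H'$ has a factor $B_{n-1}$, $C_{n-1}$ or $D_n$, and $P$ is one of
\[
z^h-z,\qquad z^h-z^2,\qquad z^h-z^n,\qquad z^h+z^{n+1}-z^n-z.
\]
In all these cases $\dim G/H\leq2h$ and $z^4$ does not occur in $P$. But $\dim G/H\leq2h$ holds only for $F_4/B_4$ and $F_4/D_4$, and there $z^4$ does occur.
\end{proof}

\subsection{Classification}

\begin{proposition}
Theorem~\ref{thm:class} holds if $\rk\bar K=\rk\bar G$.
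\end{proposition}

\begin{proof}
Let $M=G/H$ be minimal. By Lemma~\ref{lem:simple}, $G$ is simple and $h(G)=h(\bar G)=h$. The groups $H$ and $\bar K$ have the same number of simple factors, and $\pi_1(H)=\pi_2(M)$ is $0$, $\Z_2$ or $\Z$.

If $\pi_2(M)=\Z$, then $M$ is Hermitian and $H$ has a one-dimensional center. Let $L$ be its centralizer. The K\"ahler class is pulled back from $G/L$ and has nonzero top power, so $H=L$ is a maximal Levi subgroup. We also note that $P_M=z^h-z$ only when $M$ is a quadric of odd complex dimension. The integral cohomology ring of such a quadric differs from that of $\C P^{h-1}$.

\emph{Case 1: $G$ or $\bar G$ is of type $A$.} By Lemma~\ref{lem:types} and the last remark, $G\simeq\bar G$. The Levi subgroup $H$ is then determined by its dimension.

\emph{Case 2: $G$ or $\bar G$ is exceptional.} Suppose $G\simeq\bar G$. Then $H$ is a Levi subgroup or, by Lemma~\ref{lem:lists}(2), a symmetric subgroup. In either case $\dim H=\dim\bar K$ identifies it with $\bar K$.

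Otherwise, by Lemma~\ref{lem:types}, one group is $G_2$ and the other is $B_3$, $C_3$ or $D_4$. By Lemma~\ref{lem:lists}(3), the latter have no subgroup of maximal rank with two simple factors and $\pi_1=\Z_2$. So the isotropy group in $G_2$ is not $\SO(4)$, and in particular $G=G_2$. Since $M$ is not $S^6$ and $b_2(M)\leq1$, we get $H=\Ut(2)$ and $P_M=z^6-z$. Thus $M=\Gr_2(\R^7)$. The condition $\pi_3(M)=0$ forces $H$ to contain a long root $\SU(2)$, as in \eqref{eq:four}.

\emph{Case 3: $G,\bar G\in\{B_n,C_n,D_{n+1}\}$.} If $\pi_2(M)=0$, then $M$ is a quaternionic Grassmannian and $n\geq4$. Lemma~\ref{lem:lists}(1) gives $(G,H)=(C_n,C_aC_b)$, and the dimension determines $\{a,b\}$.

If $\pi_2(M)=\Z$, then $\bar K$ has exactly one simple factor. The maximal Levi subgroups with this property give the spaces
\[
\Gr_2(\R^{2n+1}),\quad\frac{\Sp(n)}{\Sp(n-1)\Ut(1)},\quad\Gr_2(\R^{2n+2}),\quad\frac{\Sp(n)}{\Ut(n)},\quad\frac{\SO(2n+1)}{\Ut(n)}=\frac{\SO(2n+2)}{\Ut(n+1)}.
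\]
The second is $\C P^{2n-1}$, which we have excluded. The others have dimensions $4n-2$, $4n$, $n(n+1)$ and $n(n+1)$, and the last two have $\pi_3=\Z_2$ and $\pi_3=0$ respectively. So they are pairwise distinct, apart from the isomorphisms of symmetric pairs for $n=2,3$.

If $\pi_2(M)=\Z_2$, we use Lemma~\ref{lem:lists}(3). The tangent bundle is $E\otimes F$ in types (I) and (III), and $(E\otimes F)\oplus E\oplus F$ in type (II). Here $w_2(E)=w_2(F)\neq0$, so $w_2(M)\neq0$ exactly in type (I). If spaces of types (II) and (III) were homotopy equivalent, their dimensions would force $n$ to be even. Then $z^{n+1}$ would have coefficient $1$ in $P$ for (III) and coefficient $\leq0$ for (II). So $(G,H)$ and $(\bar G,\bar K)$ have the same type, and the dimension determines the pair.
\end{proof}

\section{Transitive actions in unequal rank}\label{sec:unequal}

The remaining spaces are $\mathrm{AI}_n=\SU(n)/\SO(n)$ and $\mathrm{AII}_n=\SU(2n)/\Sp(n)$ for $n\geq3$, the spaces $\mathrm{EI}$ and $\mathrm{EIV}$, and the Grassmannians of odd-dimensional planes in even-dimensional spaces. We treat $\mathrm{AI}_4=\Gr_3(\R^6)$ as a Grassmannian. Let $M=G/H$ be minimal. Since $\pi_2(M)$ is finite, $H$ is semisimple.

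\subsection{The spaces AI, AII, EI and EIV}
Here $P_M$ is given by
\[
\begin{array}{ll}
\mathrm{AII}_n,\ \mathrm{AI}_{2n-1}:&z^3+z^5+\dots+z^{2n-1},\\
\mathrm{AI}_{2m}\ (m\geq3):&z^3+z^5+\dots+z^{2m-1}+z^{2m}-z^m,\\
\mathrm{EIV}:&z^5+z^9,\\
\mathrm{EI}:&z^5+z^9+z^{12}-z^4.
\end{array}
\]

\begin{proposition}
Theorem~\ref{thm:class} holds for these spaces.
\end{proposition}

\begin{proof}
The groups $G$ and $H$ have the same number of simple factors. The matrix of $\pi_3(H)\to\pi_3(G)$ is nonsingular, because $\pi_3(M)$ is finite. So we can number the factors in such a way that $H_i$ projects nontrivially to $G_i$. We regard $H_i$ as a subgroup of $G_i$, which is proper by minimality.

Let $e_i(x)$ be the number of even degrees $\geq x$ of $G_i$ minus that of $H_i$. Then $e_i\geq0$ by Lemma~\ref{lem:dom}, and $\sum_ie_i$ can be read off from $P_M$.

If $e_i\equiv0$, then either Lemma~\ref{lem:cox} applies, or $G_i=\SU(2k+1)$ and $h(H_i)=2k$. Hence $G_i/H_i$ is one of
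\begin{equation}\label{eq:tight}
\frac{\SU(2k)}{\Sp(k)},\ \ \frac{\SU(2k+1)}{\Sp(k)},\ \ \frac{\SU(2k+1)}{\SU(2k)},\ \ \frac{\Spin(4k+2)}{\Spin(4k+1)},\ \ \frac{E_6}{F_4},\ \ \frac{\SU(2k+1)}{\SO(2k+1)}.
\end{equation}

Suppose that $H_j$, with $j\neq i$, also projects nontrivially to $G_i$. By Lemma~\ref{lem:dom} applied to $\fh_i\oplus\fh_j\subset\fg_i$, the number of even degrees of $H_j$ is at most $e_i(2)$. Now $\sum_le_l(2)=0$, except for $\mathrm{AI}_{2m}$ with $m$ odd, where this sum is $1$. So we are in that case, and the pair $(i,j)$ is unique. Both $H_j$ and $G_j$ have a single even degree, so $(G_j,H_j)=(A_2,A_1)$. Therefore $M$ is a product of spaces $G_l/H_l$ and of at most one \emph{twisted} factor $(G_i\times\SU(3))/(H_iH_j)$.

\emph{The case $M=\mathrm{AI}_n$.} We claim that $M$ is not a nontrivial product. Otherwise, since $\pi_2(M)=\Z_2$, one factor is $2$-connected. The Hurewicz theorem at the prime $2$ then gives a map $f:S^d\to M$, with $d\geq3$, that is nonzero in mod $2$ homology. The ring $H^*(M;\Z_2)$ is generated by the Stiefel--Whitney classes of a real bundle $E$ with $E\otimes\C$ trivial. So $w_d(f^*E)\neq0$, and $d\in\{4,8\}$ by Milnor's theorem \cite{Mi}. But on $S^4$ and $S^8$ a real bundle with trivial complexification is stably trivial. This proves the claim.

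Suppose that $M=\mathrm{AI}_{2m}$ is the twisted factor. Then $h(H_i)<h(G_i)$ by Lemma~\ref{lem:cox}, and $P_{G_i}-P_{H_i}=P_M-z^3$. So $h(G_i)=2m$ and $2m-1$ is a degree of $G_i$. This gives $G_i=\SU(2m)$ and $P_{H_i}=P_{D_m}+z^3$. For odd $m$, no simple group has these degrees.

Hence $G$ is simple. For odd $n$, the list \eqref{eq:tight} and $\pi_2(M)=\Z_2$ give the symmetric pair. For $n=2m$, the argument just used gives $G=\SU(2m)$ and $P_H=P_{D_m}$. Since $\pi_1(H)=\Z_2$, we get $H=\SO(2m)$.

\emph{The case $M=\mathrm{AII}_n$.} Every factor is $4$-connected and occurs in \eqref{eq:tight}. So its first nonzero homotopy group is $\Z$, in some dimension $4d+1$, and only one factor has $d=1$. A second factor would give a map $f:S^{4d+1}\to M$, with $d\geq2$, that is onto in integral cohomology.

The ring $H^*(M;\Z)$ is exterior on classes $y_{4d+1}$ that pull back to the primitive generators $x_{4d+1}$ of $H^*(\SU(2n);\Z)$. The Cartan embedding $c:M\to\SU(2n)$ satisfies $c^*x_{4d+1}=2y_{4d+1}$. Thus $(cf)^*x_{4d+1}$ is twice a generator. By Bott's divisibility theorem it is divisible by $(2d)!$, a contradiction. So $G$ is simple, and \eqref{eq:tight} leaves $\SU(2n)/\Sp(n)$ and $\SU(2n-1)/\Sp(n-1)$.

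\emph{The case $M=\mathrm{EIV}$.} The list \eqref{eq:tight} leaves $E_6/F_4$ and $S^9\times S^{17}$. The $17$-skeleton of $\mathrm{EIV}$ is the suspension of the Cayley plane \cite{Co}. So $Sq^8$ is nonzero on $H^9(M;\Z_2)$, which excludes the product.

\emph{The case $M=\mathrm{EI}$.} Here $H^*(M)=\Q[y_8]/(y_8^3)\otimes\Lambda(y_9,y_{17})$, so the rational homotopy groups lie in dimensions $8,9,17,23$. Let $M_1=G_1/H_1$ be the factor with $\pi_1(H_1)=\Z_2$. Then $P_{M_1}$ is a sum of some of the terms $z^5,z^9,z^{12},-z^4$. Its leading term is $z^{h(G_1)}$ by Lemma~\ref{lem:cox}.

If $h(G_1)<12$, then $e_1\equiv0$, and \eqref{eq:tight} gives $M_1=\mathrm{AI}_{2k+1}$, whose polynomial contains $z^3$. So $h(G_1)=12$. If $G_1$ is classical, then $H_1$ has $11$ as a degree (for $G_1=A_{11}$) or $10$ as a degree (otherwise). It is then a standard $A_{10}$, $B_5$, $C_5$ or $D_6$, which is simply connected. If $G_1=F_4$, the degrees give $H_1=\Spin(9)$, which is also simply connected.

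So $G_1=E_6$, and the degrees give $H_1=B_4$, $D_5$ or $C_4$. Each of these subalgebras of $E_6$ is unique up to automorphism \cite{Dy}, and the first two give simply connected subgroups. Hence $M_1=\mathrm{EI}=M$.
\end{proof}

\subsection{Odd Grassmannians}
Let $M=\Gr_{2a+1}(\R^{2N+2})$, where $N=a+b$ and $1\leq a\leq b$. Then $\dim M=4ab+2N+1$, $\pi_2(M)=\Z_2$, and
\[
P_M=\beta_N+z^{N+1}-\beta_a-\beta_b,\qquad H^*(M)=R\otimes\Lambda(x_{2N+1}),
\]
where $R\simeq H^*(\Sp(N)/\Sp(a)\Sp(b))$. If $y$ spans $H^4(M)$, then $y^{ab}$ spans the top degree of $R$. Moreover, $\pi_3(M)$ is $\Z_2$ for $N=2$ and is zero otherwise.

\begin{proposition}
If $G$ is not simple, then case \textup{(3)} of Theorem~\ref{thm:class} holds.
\end{proposition}

\begin{proof}
Write $G=G'\times G''$ with both factors nontrivial, and let $H',H''$ be the projections of $H$. Then $\fh=(\fh\cap\fg')\oplus(\fh\cap\fg'')\oplus\fl$, with $\fl$ embedded diagonally, and
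\[
1=(\rk G'-\rk H')+(\rk G''-\rk H'')+\rk\fl .
\]

Suppose that $\fl\neq0$. Then $\fl=\mathfrak{su}(2)$, and $H',H''$ have maximal rank. By minimality, each simple ideal $\fg_i$ of $\fg$ has rank at least $2$, so $\fh\cap\fg_i\neq0$. Hence the Killing form of $\fl$, extended by zero to $\fh$, is not the restriction of an invariant form on $\fg$. It thus defines a nonzero class $y\in H^4(M)$. This class is pulled back from $G'/H'$ and also from $G''/H''$, so both spaces have dimension at least $4ab$. We get $4ab+2N+1=\dim M\geq8ab+3$, which is false.

So $\fl=0$ and $M=M'\times M''$, where we may assume that $M'$ has corank $0$ and $M''$ has corank $1$. Then $R=H^*(M')\otimes H^{\mathrm{even}}(M'')$. The class $y$ lies in one tensor factor, and $y^{ab}$ has top degree, so the other tensor factor is $\Q$. Thus $H^*(M')\simeq R$, and $M''$ is a rational sphere.

By the classification of homogeneous rational spheres (see \cite[Table B]{KZ}), those of odd dimension with $\pi_2\neq0$ are $\SU(3)/\SO(3)$ and two spaces $G_2/\SO(3)$. Their third homotopy groups have orders $4$, $4$ and $28$. Hence $\pi_2(M'')=0$ and $\pi_2(M')=\Z_2$.

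By Lemmas~\ref{lem:simple}--\ref{lem:types}, $M'$ is $G_2/\SO(4)$ or is of type (I), (II) or (III) with $n=N$. In the latter cases $H'$ has two simple factors, so Lemma~\ref{lem:height} gives $rs\geq ab$. Since $\dim M'=4ab$, only type (III) is possible, and then
\[
P_{D_r}+P_{D_s}=\beta_a+\beta_b+z^{N+1},\qquad r+s=N+1,\quad 2\leq r\leq s.
\]
Compare the coefficients of $z^{N+1}$. If $N$ is even, they are $0$ on the left and $1$ on the right. If $N$ is odd, they are at most $1$ on the left and at least $2$ on the right.

Therefore $M'=G_2/\SO(4)$ and $(a,b)=(1,2)$. The rational $7$-sphere $M''$ has $\pi_3=0$, so it is $S^7$ by the same classification.
\end{proof}

\begin{proposition}
If $G$ is simple, then case \textup{(1)} or \textup{(2)} of Theorem~\ref{thm:class} holds.
\end{proposition}

\begin{proof}
The subgroup $H$ has corank one and two simple factors, so $h(G)=2N$ by Lemma~\ref{lem:cox}. In particular $G\neq G_2$. If $G=\SU(2N)$ with $N\geq3$, then $2N-1$ is a degree of $H$. So $H\supset\SU(2N-1)$, which leaves no room for a second factor.

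If $G$ is $F_4$, $E_6$, $E_7$ or $E_8$, then $2N-2$ is not a degree of $G$, which forces $b=N-1$. So $P_M=z^{2N}+z^{N+1}-z^2$, and $N+1$ is a degree of $G$. This gives $G=E_7$ and $\dim M=51$. But proper subgroups of $E_7$ have codimension at least $54$.

Thus $G$ is $B_N$, $C_N$ or $D_{N+1}$, and it is $D_{N+1}$ if $N$ is even. Let $r\leq s$ be the ranks of the factors of $H$. The defining complex module $V$ has dimension $2(r+s)+3$ for $B_N$, and $2(r+s)+2$ otherwise.

\emph{Suppose that both factors act nontrivially on some irreducible summand of $V$.} If this summand were not self-dual, then $\dim V\geq2(r+1)(s+1)$, which is too large. So it is self-dual, and $4rs\leq2(r+s)+3$. Hence $r=1$ and $s\leq2$. Denote irreducible modules by the dimensions of their tensor factors. There are four possibilities.
\begin{itemize}
\item $G=D_3$ or $B_3$, and $V$ is $(2,2)$ plus a trivial module. Then $H$ is simply connected, which is impossible.
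\item $G=B_3$ and $V=(2,2)+(3,1)$. This is the pair in \eqref{eq:four}.
\item $G=C_3$ and $V=(2,3)$, with weights $\pm t$, $\pm t\pm w$. The invariants of degrees $2$ and $4$ restrict to $3t^2+2w^2$ and $3t^4+w^4$. So $y^2=0$, although $ab=2$.
\item $G=D_4$ and $V=(2,4)$. This is the symmetric pair, up to triality.
\end{itemize}

\emph{Suppose that there is no such summand.} Then the image of $H$ in $\SO(V)$ or $\Sp(V)$ is a direct product $H_1\times H_2$. Each $H_i$ has a faithful self-dual module of dimension at most $2\rk H_i+3$. If $H_i$ is not simply connected, the nontrivial part of this module is the vector representation of some $\SO(p)$ or the $5$-dimensional representation of $\SO(3)$. Neither fits into $V$ when $G=C_N$. In the orthogonal case, both induce isomorphisms $\pi_1(H_i)\to\pi_1(\SO(V))$. As $\pi_1(H)=\Z_2$, both factors must be of this form.

If the $5$-dimensional representation of $\SO(3)$ occurs, then $G=B_{s+2}$ and the other factor is $D_s$. This gives $4ab=\dim M-2N-1=8s+2$, which is absurd.

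So $H$ is embedded by blocks, and $rs\geq ab$ by Lemma~\ref{lem:height}. Now
\[
4ab+2N+1=\dim M\geq\dim G-\dim B_r-\dim B_s,
\]
with equality only if both blocks have odd size. The right-hand side is $4rs+4N-1$ for $G=B_N$, and $4rs+2N+1$ for $G=D_{N+1}$. Hence $G=D_{N+1}$, both blocks are odd, $rs=ab$ and $r+s=a+b$. This is the symmetric pair.
\end{proof}

The proof of Theorem~\ref{thm:class} is now complete.

\section{A product structure on $\Gr_3(\R^8)$}\label{sec:diffeo}

Identify $\R^8$ with the octonions and put $E_0=\operatorname{Im}\Hy$. The group $G_2\subset\Spin(7)$ is the stabilizer of $1$, and $X=G_2E_0=G_2/\SO(4)$. The map
\[
\tau:M=\Gr_3(\R^8)\longrightarrow S^7,\qquad \tau(gE_0)=g\cdot1\quad(g\in\Spin(7)),
\]
is a bundle with fiber $X$ and structure group $G_2$. It is studied, for instance, in \cite{ZS}. Its clutching class $\eta$ lies in $\pi_6(G_2)\simeq\Z_3$ \cite{Mim}.

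\begin{proof}[Proof of Theorem~\ref{thm:diffeo}]
We first show that $\tau$ is fiber homotopically trivial. Define $\phi:S^7\times X\to M$ by octonion multiplication, $\phi(x,E)=xE$. Its restriction to $\{1\}\times X$ is the inclusion of a fiber. Since $\tau(E)\perp E$ for every $E\in M$, the map $x\mapsto\tau(xE_0)$ is pointwise orthogonal to the isometry $x\mapsto xi$ of $S^7$. The two maps are therefore homotopic, and have degree $\pm1$.

By the homotopy sequence of $\tau$, the map $\phi$ is a homotopy equivalence. Composing a homotopy inverse with the projection to $X$ gives a map $M\to X$ that is a homotopy equivalence on a fiber. By Dold's theorem, $\tau$ is fiber homotopically trivial.

Let $\widetilde{\mathrm{Diff}}(X)$ be the block diffeomorphism group, and let $\mathrm{hAut}(X)$ be the monoid of homotopy equivalences. Let $\mathcal S$ be the smooth structure set of $X\times D^7$ relative to the boundary. There are exact sequences of groups \cite{Wa,WW}
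\[
\mathcal S\to\pi_6\widetilde{\mathrm{Diff}}(X)\to\pi_6\mathrm{hAut}(X),\qquad L_{16}(\Z)\to\mathcal S\to[\Sigma^7X_+,\mathrm{G/O}].
\]
After inverting $2$, the homology of $X$ is free and lies in degrees $0,4,8$. The groups $\pi_k(\mathrm{G/O})$ for $k=7,11,15$ are $0,0,\Z_2$. Hence $[\Sigma^7X_+,\mathrm{G/O}]$ is a finite $2$-group. As $X$ is simply connected, the image of $L_{16}(\Z)$ in $\mathcal S$ is a quotient of $bP_{16}$, which has order $8128=2^6\cdot127$ \cite{KM}. So $\mathcal S$ is finite, of order prime to $3$.

By the first part of the proof, the image of $\eta$ in $\pi_6\widetilde{\mathrm{Diff}}(X)$ comes from $\mathcal S$. Its order divides $3$, so it is trivial. Thus the clutching diffeomorphism of $X\times S^6$ is pseudo-isotopic to the identity, and $M$ is diffeomorphic to $S^7\times X$.
\end{proof}

The product metrics obtained in this way are not $\Spin(7)$-invariant, since $\Spin(7)$ cannot act transitively by isometries on the factor $X$.

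\section{The spaces of complex and quaternionic structures}\label{sec:structures}

Let $G/H$ be $\SO(2n+1)/\Ut(n)$ or $\SU(2n+1)/\Sp(n)$.

\subsection{Spectrum}
We rewrite the descriptions of the spectra in \cite[\S3, \S4]{LR1}. The branching conditions given there say that every irreducible representation $V_\lambda$ of $G$ occurs exactly once in $L^2(G/H)$. Up to a constant factor, the Laplacian of an invariant metric acts on $V_\lambda$ by the following scalar $F(\lambda)$.

For $\SO(2n+1)/\Ut(n)$, with parameters $s,t>0$ and $\lambda=(a_1,\dots,a_n)$,
\begin{equation}\label{eq:FD}
F(\lambda)=s^2\sum_{i\text{ odd}}a_i\big(a_i+2(n-i)+1\big)+(2t^2-s^2)\sum_{i\text{ even}}a_i\big(a_i+2(n-i)+1\big).
\end{equation}
The metric is symmetric when $s^2=2t^2$.

For $\SU(2n+1)/\Sp(n)$, write $\lambda=(\nu_1,\mu_1,\nu_2,\dots,\mu_n,\nu_{n+1})$ modulo $(1,\dots,1)$. For $v\in\R^m$, let $\|v\|$ be the norm of its projection to the hyperplane $\sum v_i=0$. Put $\rho_m=(m-1,m-3,\dots,1-m)$ and
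\[
Y_m(v)=\|v+\rho_m\|^2-\|\rho_m\|^2,\qquad c=n\sum_i\nu_i-(n+1)\sum_i\mu_i.
\]
In terms of the parameters $r_i$ of \cite{LR1}, put $u=\big(\frac{r_1^2}{2n+2},\frac{r_2^2}{2n+1},\frac{r_3^2}{n+1}\big)$. Then
\begin{equation}\label{eq:FA}
F(\lambda)=u_1Y_{n+1}(\nu)+(u_3-u_1)Y_n(\mu)+(u_2-u_1)\frac{c^2}{n(n+1)}.
\end{equation}
The metric is symmetric when $u_1=u_2=u_3$. Its volume determines $u_1^{4n}u_2u_3^{(n-1)(2n+1)}$.

In both cases $F(\lambda)=Q(\lambda+\rho)-C$, where $\rho$ is a fixed rational vector, $Q$ is a quadratic form and $C$ is a constant. The form $Q$ is positive on the closed dominant chamber minus the origin, but it may be degenerate or indefinite.

Let $\Gamma\subset N_G(H)/H$ be finite. It acts on each $V_\lambda$ by a character, and these characters are multiplicative in $\lambda$, as one sees by multiplying highest weight vectors. So the spectrum of $(G/H)/\Gamma$ is given by the dominant weights in a sublattice $\Lambda$ of finite index.

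\subsection{Gauss sums}

\begin{lemma}\label{lem:gauss}
Let two invariant metrics on $(G/H)/\Gamma$ be isospectral. Then $C=C'$. If the values of $F$ are rational, then also $\rk Q=\rk Q'$.
\end{lemma}

\begin{proof}
Assume first that the values of $F$, and hence those of $F'$, are rational. Choose $D\geq1$ such that $DF$, $DF'$, $DC$ and $DC'$ are integral in a basis of $\Lambda$. Let
\[
Z(t)=\sum_\lambda\dim V_\lambda\,e^{-tF(\lambda)}
\]
be the common heat trace. Since $\dim V_\lambda$ is a polynomial in $\lambda$, comparison with Riemann sums shows that all cosets of $\ell\Lambda$ contribute equally to the leading term of $Z(t)$ as $t\to0^+$. Hence, for every large prime $\ell$,
\[
\lim_{t\to0^+}\frac{Z(t-2\pi iD/\ell)}{Z(t)}=\frac1{|\Lambda/\ell\Lambda|}\sum_{\lambda\in\Lambda/\ell\Lambda}e^{2\pi iDF(\lambda)/\ell}=\epsilon\,\ell^{-\frac12\rk Q}\,e^{-2\pi iDC/\ell},
\]
where $\epsilon^4=1$. The last step absorbs $\rho$ modulo $\ell$ and evaluates a quadratic Gauss sum. Taking absolute values gives $\rk Q=\rk Q'$. Taking fourth powers gives $4DC\equiv4DC'\pmod\ell$ for all large $\ell$, so $C=C'$.

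In general, fix a bijection between the two lists of eigenvalues that preserves their values. It imposes linear equations with rational coefficients on the parameters $(s^2,t^2)$ or $u$ of the two metrics. Rational solutions are dense among real solutions, and every positive solution is an isospectral pair. So $C=C'$ by continuity.
\end{proof}

\subsection{Spectral uniqueness}

\begin{proposition}\label{prop:families}
An invariant metric on $(G/H)/\Gamma$ that is isospectral to a symmetric one is equal to it.
\end{proposition}

\begin{proof}
Rescale so that the values of $F$ are rational. In \eqref{eq:FD}, the rank of $Q$ is $\lceil n/2\rceil$ if $s^2=2t^2$, and it is $n$ otherwise. In \eqref{eq:FA}, the projections of $\nu$ and $\mu$ together with $c$ are independent coordinates. So the rank is $n$ if $u_1=u_2=u_3$, and it is larger otherwise. By Lemma~\ref{lem:gauss} the metric is symmetric, and the volume fixes its scale.
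\end{proof}

We now compare two arbitrary metrics on $\SU(2n+1)/\Sp(n)$. Write $\lambda=\sum_i(p_i\omega_{2i-1}+q_i\omega_{2i})$ in terms of fundamental weights, so that $p_i=\nu_i-\mu_i$ and $q_i=\mu_i-\nu_{i+1}$. Then $F(\lambda)=u\cdot\Phi(\lambda)$, where
\[
\Phi_1=2\Big(\sum_{i\leq j}p_iq_j+\sum_i(n+1-i)p_i+\sum_jjq_j\Big),\qquad\Phi_2=\frac{c^2}{n(n+1)},\qquad\Phi_3=Y_n(\mu).
\]
Dual weights have the same $\Phi$. We need the following weights, each taken together with its dual. The last column is the total dimension, and $m=2n+1$.
\[
\begin{array}{llll}
\mathsf A&\omega_1+\omega_{2n}&\Phi=(4n+2,\,0,\,0)&m^2-1\\
\mathsf B&\omega_2+\omega_{2n-1}&\Phi=(4,\,0,\,4n-2)&(n^2-1)m^2\\
\mathsf S&2\omega_1&\Phi=\big(4n,\,\frac{4n}{n+1},\,0\big)&(2n+2)m\\
\mathsf E_j\ (1\leq j\leq n)&\omega_{2j}&\Phi=\big(2j,\,\frac{j^2}{n(n+1)},\,\frac{j(n-j)m}{n}\big)&2\binom m{2j}
\end{array}
\]

\begin{lemma}\label{lem:low}
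If $\lambda\neq0$ is not in this table, then
\[
F(\lambda)>\min\{F(\mathsf A),F(\mathsf B)\}\qquad\text{or}\qquad F(\lambda)>\max\{F(\mathsf E_1),F(\mathsf E_n)\}.
\]
Moreover, $F(\mathsf S)>F(\mathsf E_n)$, and $F(\mathsf E_j)>F(\mathsf E_1)$ for $1<j<n$.
\end{lemma}

\begin{proof}
The last two assertions follow by comparing the vectors $\Phi$ componentwise. For the first, let $k=\sum_{j<n}(q_j+p_{j+1})$ be the sum of the Dynkin labels of $\mu$. For fundamental weights $\varpi,\varpi'$ of $A_{n-1}$, we have $Y_n(\varpi)\geq2n-1-\frac1n$ and $\langle\varpi,\varpi'\rangle\geq\frac1n$.

If $k\geq2$, then $\Phi_1\geq4$ and $\Phi_3\geq4n-2$. So $\Phi(\lambda)\geq\Phi(\mathsf B)$, with equality only for $\mathsf B$ itself.

If $k=0$, then $p_1+q_n\geq3$. So $\Phi_1\geq6n>4n+2$, and $F(\lambda)>F(\mathsf A)$.

If $k=1$, then $p_1+q_n\geq1$ and $\Phi_1\geq2n+2$. When $\Phi_1\geq2n+4$, we have $\Phi_1+\Phi_3>4n+2$. Then $\Phi(\lambda)$ is componentwise at least, and different from, some point of the segment joining $\Phi(\mathsf A)$ to $\Phi(\mathsf B)$. When $\Phi_1=2n+2$, the weight $\lambda$ is $\omega_2+\omega_{2n}$ or its dual. Then $|c|=n+1$, and $\Phi(\lambda)$ exceeds both $\Phi(\mathsf E_1)$ and $\Phi(\mathsf E_n)$.
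\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disparity}]
The spaces of rank one are covered by \cite[Thm.~C]{BLP}. By Theorems~\ref{thm:LR} and~\ref{thm:class}, it remains to consider two isospectral invariant metrics on $\SU(2n+1)/\Sp(n)$, with $n\geq2$ and parameters $u,u'$. Suppose that $\delta=u-u'\neq0$.

From \eqref{eq:FA} and $\|\rho_k\|^2=k(k^2-1)/3$, we get $C=\frac{n(n+1)}3\big(3u_1+(n-1)u_3\big)$. So $3\delta_1+(n-1)\delta_3=0$ by Lemma~\ref{lem:gauss}. Since the volumes agree and $\delta\neq0$, the vector $(\delta_1,\delta_3)$ is a nonzero multiple of $(n-1,-3)$. It follows that $\delta\cdot\Phi(\mathsf A)\neq0$ and $\delta\cdot\Phi(\mathsf B)\neq0$. The function $j\mapsto\delta\cdot\Phi(\mathsf E_j)/j$ is affine, with value $2\delta_1+m\delta_3\neq0$ at $j=0$. So it has at most one zero.

We claim that, within each of the lists
\begin{equation}\label{eq:lists}
\{\mathsf A,\mathsf B,\mathsf E_1,\mathsf E_n\},\qquad\{\mathsf A,\mathsf B,\mathsf E_1,\mathsf S\},\qquad\{\mathsf A,\mathsf B,\mathsf E_2,\mathsf E_n\},
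\end{equation}
distinct subsets have distinct total dimensions. Indeed, $\mathsf A$ is the only entry whose dimension is not divisible by $m$. After division by $m$, the entries $\mathsf E_n,\mathsf E_1,\mathsf S,\mathsf E_2,\mathsf B$ have dimensions
\[
2,\qquad2n,\qquad2n+2,\qquad\tfrac13n(n-1)(2n-1),\qquad(n^2-1)m,
\]
where $\mathsf E_2=\mathsf E_n$ if $n=2$. In each list, every one of these numbers exceeds the sum of the smaller ones. This proves the claim.

By Lemma~\ref{lem:low}, the first eigenvalue is attained only in the first list, as was shown in \cite{LR1}. Its multiplicity determines the entries where it is attained. So $\delta\cdot\Phi$ vanishes on some entry, and hence on exactly one of $\mathsf E_1$ and $\mathsf E_n$.

Now delete from both spectra all weights with $\delta\cdot\Phi(\lambda)=0$. The remaining spectra still agree. Consider their smallest element. If $\mathsf E_n$ was deleted, Lemma~\ref{lem:low} shows that it is attained only in the second list in \eqref{eq:lists}.

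If $\mathsf E_1$ was deleted, note that $F(\mathsf E_j)/j$ is affine in $j$ and positive on $[1,n]$. So $F(\mathsf E_j)$ is strictly increasing or strictly concave in $j$, and its minimum over $2\leq j\leq n$ is attained only at the endpoints. By Lemma~\ref{lem:low}, the smallest element is then attained only in the third list.

In either case the multiplicity shows that it is attained at the same entries for $u$ and for $u'$. So $\delta\cdot\Phi$ vanishes on a weight that was not deleted, a contradiction.
\end{proof}

\section{The two exceptional Grassmannians}\label{sec:grass}

Theorem~\ref{thm:LR} covers the invariant metrics on the oriented Grassmannians in \eqref{eq:four}. We now treat the unoriented Grassmannians and the product metrics.

In both cases the isotropy representation is a sum $\fp_1\oplus\fp_2\oplus\fp_3$ of inequivalent irreducible modules, and $\fh\oplus\fp_2$ and $\fh\oplus\fp_3$ are subalgebras \cite{Ke,LR2}. For a representation $V$ of $G$, the Laplacian of an invariant metric acts on $V^H$ as
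\[
\Delta=x_1D_1+x_2D_2+x_3D_3,\qquad x_i>0.
\]
Here $D_2$ and $D_3$ are the Casimir operators of the two subalgebras, and $D_1+D_2+D_3$ is that of $\fg$. We write $V_d$ for an irreducible module of dimension $d$. The branching rules we use are tabulated in \cite{MP}.

\subsection{Unoriented $2$-planes in $\R^7$}

\begin{proposition}\label{prop:G2}
A $G_2$-invariant metric on $\Gr_2(\R^7)/\Z_2$ that is isospectral to a symmetric one is equal to it.
\end{proposition}

\begin{proof}
The subalgebras $\fh\oplus\fp_2$ and $\fh\oplus\fp_3$ belong to $\SO(4)$ and $\SU(3)$. Normalize the Casimir operator to be $12$ on $V_7$. It is then $28$ on $V_{27}$ and $42$ on $V_{64}$. We may take the symmetric metric to be $x=(1,\frac12,\frac13)$ \cite{LR2}. Its first two positive eigenvalues are $14$ and $24$, with multiplicities $27$ and $168$.

Decompose the vectors fixed by the long root $\SU(2)\subset H$ into modules of spin $j$ for the short root $\SU(2)$. The space $V^H$ consists of their zero weight vectors. On such a vector $D_2=2j(j+1)$, and $\Z_2$ acts by $(-1)^j$. The spins are $1$ for $V_7$ and $V_{14}$, they are $0,2$ for $V_{27}$, and they are $1,2$ for $V_{64}$. So on the quotient $V_7$ and $V_{14}$ do not occur, $V_{27}$ occurs twice, and $V_{64}$ occurs once.

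The only other nontrivial irreducible modules of dimension at most $168$ have dimension $77$. Hence the eigenvalue $14$ comes from $V_{27}$. The eigenvalue $24$ comes from $168=27+64+77$, which is the only decomposition available.

On the relevant line in $V_{64}$ we have $D_2=12$ and $D_3=18$. On the plane $V_{27}^H$ we have $D_2=12\Pi_2$ and $D_3=18\Pi_3$, where $\Pi_2,\Pi_3$ are orthogonal projections of rank one. The eigenvalue on $V_{64}$ and the trace on $V_{27}^H$ give
\[
12x_1+12x_2+18x_3=24,\qquad26x_1+12x_2+18x_3=38.
\]
So $x_1=1$ and $2x_2+3x_3=2$. On $V_{27}^H$ we then have
\[
28-\Delta=12(1-x_2)\Pi_2+18(1-x_3)\Pi_3.
\]
The determinant of this operator is $14\cdot4$, and it is a fixed multiple of $(1-x_2)(1-x_3)$. Comparing with the symmetric metric gives $(1-x_2)(1-x_3)=\frac13$. The solutions are $(x_2,x_3)=(\frac12,\frac13)$ and $(0,\frac23)$, and only the first is a metric.
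\end{proof}

\subsection{Unoriented $3$-planes in $\R^8$}
We scale the symmetric metric so that $\Gr_3(\R^8)$ has eigenvalues $a(a+6)+b(b+4)+c(c+2)$, where $a\geq b\geq c\geq0$ are integers of the same parity. The first positive one is $15$, with multiplicity $56$. On the unoriented Grassmannian $a,b,c$ are even. Its first positive eigenvalues are $16$, $28$ and $36$, and the first two have multiplicities $35$ and $300$.

\begin{proposition}\label{prop:spin7}
A $\Spin(7)$-invariant metric on $\Gr_3(\R^8)/\Z_2$ that is isospectral to a symmetric one is equal to it.
\end{proposition}

\begin{proof}
The space is $\SO(7)/H$, where $H=\SO(4)\subset G_2$ acts on $\R^7=\R^3\oplus\R^4$. We have $\fh\oplus\fp_2=\so(3)\oplus\so(4)$ and $\fh\oplus\fp_3=\fg_2$. The modules $\fp_1,\fp_2,\fp_3$ have dimensions $4,3,8$. Normalize the Casimir operator to be $6$ on $V_7$. The symmetric metric is then $x=(4,\frac43,1)$; compare \cite{Ke}.

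The nontrivial irreducible $\SO(7)$-modules of dimension at most $300$ have dimensions
\[
7,\ 21,\ 27,\ 35,\ 77,\ 105,\ 168,\ 182,\ 189,\ 294.
\]
The modules $V_7$, $V_{21}$ and $V_{77}$ have no $H$-fixed vectors. Restricting to the two subalgebras gives the following traces on $V^H$.
\[
\begin{array}{c|cccc}
V&\dim V^H&D_1&D_2&D_3\\\hline
V_{27}&1&14/3&0&28/3\\
V_{105}&1&8/3&6&28/3\\
V_{35}&2&26/3&6&28/3
\end{array}
\]
The eigenvalue $16$ must come from one copy of $V_{35}$. For the eigenvalue $28$, reduction of $300$ modulo $7$ shows that $V_{27}$ occurs. The only decomposition available is then $300=27+105+168$.

The first two rows of the table now give $x_2=x_1/3$ and $x_3=3-x_1/2$. So the trace of $\Delta$ on $V_{35}^H$ is $28+6x_1$. The second eigenvalue on this plane is neither $16$ nor $28$, so it is at least $36$. Hence $x_1\geq4$.

The volume determines $x_1^4x_2^3x_3^8$, which is proportional to $x_1^7(6-x_1)^8$. This function is strictly decreasing on $[4,6)$. Therefore $x_1=4$.
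\end{proof}

\subsection{Product metrics}

\begin{proposition}\label{prop:product}
Let $X=G_2/\SO(4)$ carry a symmetric metric, and let $S^7$ and $\R P^7$ carry homogeneous metrics. Then $S^7\times X$ is not isospectral to the symmetric space $\Gr_3(\R^8)$, and $\R P^7\times X$ is not isospectral to $\Gr_3(\R^8)/\Z_2$.
\end{proposition}

\begin{proof}
Suppose otherwise, and scale as above. The first two positive eigenvalues of $X$ come from the $G_2$-modules with highest weights $2\omega_1$ and $2\omega_2$. They have ratio $7:15$, and the first has multiplicity $27$. Both belong to the spectrum of the Grassmannian. So $\lambda_1(X)$ is an integer multiple of $7$, and hence is at least $28$. Thus the first eigenvalue of $S^7$ is $15$ with multiplicity $56$, or that of $\R P^7$ is $16$ with multiplicity $35$.

We use \cite[Thm.~A and \S3]{BLP}. Every homogeneous metric on these two spaces is isometric to an $\Sp(2)$-invariant one. Its first eigenspace consists of at most two copies of $V_4$ (none for $\R P^7$), at most one copy of $V_5$, and at most three copies of $V_{10}$. The module $V_5$ and all three copies of $V_{10}$ occur together only for a round metric.

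So the multiplicity is at most $43$, which excludes $S^7$. In the other case $\R P^7$ is round, with first eigenvalues $16$ and $40$. Then $28$ has multiplicity at most $27$ on the product, instead of $300$.
\end{proof}

\section{Spectral uniqueness}\label{sec:final}

\subsection{Irreducible spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Thm.~C]{BLP} we may assume that the rank is at least $2$. Write $M=\widetilde M/\Gamma_0$, where $\widetilde M=\bar G/\bar K$ is simply connected and $\Gamma_0\subset N_{\bar G}(\bar K)/\bar K$. Let $g$ be a homogeneous metric on $M$ that is isospectral to $g_0$.

Since $\pi_1(M)$ is finite, the semisimple part of the connected isometry group of $g$ is transitive. Its universal cover acts on $\widetilde M$ and commutes with the deck transformations. Passing to a normal subgroup, we obtain a minimal presentation $\widetilde M=G/H$. So $(M,g)$ is isometric to $(G/H)/\Gamma$ with a $G$-invariant metric, where $\Gamma\subset N_G(H)/H$ and $|\Gamma|=|\Gamma_0|$. We go through the cases of Theorem~\ref{thm:class}.

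(1) The lift of $g$ is symmetric, and the volume fixes its scale. The group $N_{\bar G}(\bar K)/\bar K$ is the fundamental group of the restricted root system, and is trivial in type $BC$ \cite{Lo}. If it is cyclic, then $\Gamma=\Gamma_0$.

The only non-cyclic case is $\Gr_p(\R^{2p})$ with $p\geq4$ even, where the group is $\Z_2^2$. We must compare its three subgroups of order $2$. An isometry of $\widetilde M$ interchanges two of them, and for $p=4$ triality permutes all three. Let $p\geq6$, and use the Casimir operator of $\so(2p)$ with value $2p-1$ on $\R^{2p}$. The unoriented Grassmannian has $\lambda_1=4p$, attained at the weight $(2,0,\dots,0)$. For the other two quotients, the candidates are the weights $(2,2,0,\dots,0)$ and $(1,\dots,1,\pm1)$. So they have $\lambda_1=\min\{8p-4,p^2\}>4p$. Hence isospectral quotients are isometric.

(2) The group $N_G(H)/H$ is a circle for $\SU(2n+1)/\Sp(n)$, and is $\Z_2$ in the other three cases. It contains $\Gamma_0$, because $\Gamma_0$ commutes with $G\subset\bar G$. It has at most one subgroup of each order, so $\Gamma=\Gamma_0$. The conclusion follows from Proposition~\ref{prop:families}, Theorem~\ref{thm:LR}, and Propositions~\ref{prop:G2} and~\ref{prop:spin7}.

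(3) The factor $\SO(4)$ of $H$ acts irreducibly on the tangent space of $X$ and trivially on that of $S^7$. So the lift of $g$ is a product metric. Since $\SO(4)$ is self-normalizing in $G_2$, the group $\Gamma$ acts only on $S^7$. It has order at most $2$, so it is trivial or generated by the antipodal map. Proposition~\ref{prop:product} excludes both possibilities.
\end{proof}

\subsection{Reducible spaces}
The following example adapts the familiar construction of isospectral flat tori from binary codes; see \cite{Cw}.

\begin{example}\label{ex:reducible}
Give $\SU(2)^6$ the product of six equal round metrics, and identify its center with $\Z_2^6$. Let
\[
\Gamma_1=\langle110000,\,001100,\,000011\rangle,\qquad\Gamma_2=\langle110000,\,101000,\,111111\rangle.
\]
The quotients $M_i=\SU(2)^6/\Gamma_i$ are symmetric spaces of compact type.

They are isospectral. Let $Z_+$ and $Z_-$ be the heat traces on even and odd functions on $S^3$. The heat trace of $M_i$ is $\sum_{v\in\Gamma_i^\perp}Z_+^{6-|v|}Z_-^{|v|}$, where $|v|$ is the Hamming weight. Both codes have weight enumerator $1+3z^2+3z^4+z^6$, so their duals have equal enumerators by the MacWilliams identity.

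They are not isometric. An isometry would lift to $\SU(2)^6$ and would carry $\Gamma_1$ to $\Gamma_2$ by a permutation of the coordinates. But the words of weight two have disjoint supports in $\Gamma_1$ and not in $\Gamma_2$.

They are diffeomorphic. After permuting coordinates, each $\Gamma_i$ is the graph of a $3\times3$ matrix $(a_{jk})$ with entries $0$ or $1$. The diffeomorphism
\[
(x,y)\longmapsto\big(x,\,(y_jx_1^{a_{j1}}x_2^{a_{j2}}x_3^{a_{j3}})_j\big)
\]
of $\SU(2)^3\times\SU(2)^3$ turns its action into sign changes of $x_1,x_2,x_3$. So both $M_1$ and $M_2$ are diffeomorphic to $(\R P^3\times S^3)^3$, and Question~\ref{question} has a negative answer on this manifold.
\end{example}

\begin{thebibliography}{99}
\bibitem{BLP} R.~G. Bettiol, E.~A. Lauret and P. Piccione, \emph{The first eigenvalue of a homogeneous CROSS}, J. Geom. Anal. 32 (2022); arXiv:2001.08471.
\bibitem{Co} L. Conlon, \emph{On the topology of EIII and EIV}, Proc. Amer. Math. Soc. 16 (1965).
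\bibitem{Cw} J.~H. Conway, \emph{The sensual (quadratic) form}, Math. Assoc. America, 1997.
\bibitem{Dy} E.~B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952).
\bibitem{FH} J. Friedlander and S. Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. 53 (1979).
\bibitem{GSS} C. Gordon, D. Schueth and C. Sutton, \emph{Spectral isolation of bi-invariant metrics on compact Lie groups}, Ann. Inst. Fourier 60 (2010).
\bibitem{KZ} V. Kapovitch and W. Ziller, \emph{Biquotients with singly generated rational cohomology}, Geom. Dedicata 104 (2004); arXiv:math/0210231.
\bibitem{Ke} M. Kerr, \emph{Some new homogeneous Einstein metrics on symmetric spaces}, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963).
\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
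\bibitem{La} E.~A. Lauret, \emph{Spectral uniqueness of bi-invariant metrics on symplectic groups}, Transform. Groups 24 (2019).
\bibitem{LR1} E.~A. Lauret and J.~S. Rodr\'iguez, \emph{Spectrally distinguishing symmetric spaces I}, arXiv preprint, November 2023.
\bibitem{LR2} E.~A. Lauret and J.~S. Rodr\'iguez, \emph{Spectrally distinguishing symmetric spaces II}, arXiv:2411.06886.
\bibitem{Lo} O. Loos, \emph{Symmetric spaces II}, Benjamin, 1969.
\bibitem{MP} W. McKay and J. Patera, \emph{Tables of dimensions, indices, and branching rules for representations of simple Lie algebras}, Dekker, 1981.
\bibitem{Mi} J. Milnor, \emph{Some consequences of a theorem of Bott}, Ann. of Math. 68 (1958).
\bibitem{Mim} M. Mimura, \emph{The homotopy groups of Lie groups of low rank}, J. Math. Kyoto Univ. 6 (1967).
\bibitem{MT} M. Mimura and H. Toda, \emph{Topology of Lie groups I and II}, Amer. Math. Soc., 1991.
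\bibitem{On70} A.~L. Onishchik, \emph{Lie groups transitive on Grassmann and Stiefel manifolds}, Math. USSR-Sb. 12 (1970).
\bibitem{On94} A.~L. Onishchik, \emph{Topology of transitive transformation groups}, Barth, 1994.
\bibitem{Sh} A.~N. Shchetinin, \emph{On compact homogeneous spaces of positive Euler characteristic}, Russian Math. Surveys 39:2 (1984); \emph{Homotopy classification of a certain type of homogeneous spaces}, ibid. 40:1 (1985).
\bibitem{Ta} M. Takeuchi, \emph{On Pontrjagin classes of compact symmetric spaces}, J. Fac. Sci. Univ. Tokyo 9 (1962).
\bibitem{Ts} E. Tsukada, \emph{Transitive actions of compact connected Lie groups on symmetric spaces}, Sci. Rep. Niigata Univ. Ser. A 15 (1978).
\bibitem{Wa} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.
\bibitem{WW} M. Weiss and B. Williams, \emph{Automorphisms of manifolds}, in Surveys on surgery theory, vol.~2, Princeton Univ. Press, 2001.
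\bibitem{ZS} J. Zhou and J. Shi, \emph{Characteristic classes on Grassmann manifolds}, arXiv:0809.0808.
\end{thebibliography}

\end{document}
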